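\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title[A short proof of the classification of invariant $\sigma$-ideals]{A short proof of the classification of invariant $\sigma$-ideals with analytic base on good Cantor measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E15; 28A05; 28D05; 54H05}
\keywords{good measure, Cantor set, analytic set, invariant $\sigma$-ideal}

\begin{document}

\begin{abstract}
Let $\mu$ be a good measure on a Cantor set $X$. Banakh, Ra\l owski and \.Zeberski proved that only seven $\sigma$-ideals with analytic base on $X$ are invariant under all homeomorphisms preserving $\mu$. We give a short self-contained proof of their theorem. Its main step moves a null set into a given analytic set by means of two measure-preserving embeddings, which are built in alternation.
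\end{abstract}

\maketitle

\section{Introduction and Main Result}

Banakh, Morayne, Ra\l owski and \.Zeberski studied topologically invariant $\sigma$-ideals on Euclidean spaces \cite{BMRZ1} and on the Hilbert cube \cite{BMRZ2}. For the Cantor set with a good measure, a complete classification was found by Banakh, Ra\l owski and \.Zeberski \cite{BRZ}. The purpose of this note is to simplify its proof.

A {\em Cantor measure space} $(X,\mu)$ is a topological copy $X$ of $\{0,1\}^\w$ with a finite Borel measure $\mu$ that vanishes on points. Following Akin \cite{Akin}, we call it {\em good} if non-empty open sets have positive measure and the {\em Subset Condition} holds: whenever $U,V$ are clopen and $\mu(U)<\mu(V)$, some clopen subset of $V$ has measure $\mu(U)$. The measure-preserving homeomorphisms of $X$ onto itself are called {\em automorphisms}, and $\HH_\mu(X)$ denotes their group.

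A {\em $\sigma$-ideal} on $X$ is a non-empty family $\I$ of subsets of $X$ closed under subsets and countable unions. It is {\em invariant} if $h(A)\in\I$ for all $A\in\I$ and $h\in\HH_\mu(X)$. It has {\em analytic base} if each of its members lies in a member that is analytic, that is, a continuous image of a Polish space.

We write $[X]^{\le\w}$ for the $\sigma$-ideal of countable sets, $\M$ for the meager sets, $\N$ for the null sets, and $[X]^{\le\mathfrak c}$ for all subsets of $X$. The closed null sets generate a $\sigma$-ideal $\E$. In a good space these sets are nowhere dense, so
\begin{equation}\label{chain}
\{\emptyset\}\subset[X]^{\le\w}\subset\E\subset\M\cap\N .
\end{equation}

\begin{theorem}[Banakh--Ra\l owski--\.Zeberski]\label{main}
If $(X,\mu)$ is a good Cantor measure space and $\I$ is an invariant $\sigma$-ideal on $X$ with analytic base, then $\I$ is one of
$$\{\emptyset\},\quad [X]^{\le\w},\quad \E,\quad \M\cap\N,\quad \M,\quad \N,\quad [X]^{\le\mathfrak c}.$$
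\end{theorem}

Section~\ref{s2} contains the constructions, Section~\ref{s3} applies them to ideals, and Section~\ref{s4} concludes the proof. Beyond elementary topology and measure theory, we use only three classical facts. An analytic subset of $X$ is $\mu$-measurable, has the Baire property, and contains a Cantor set if it is uncountable \cite[21.10, 21.6, 29.1]{Ke}.

The only earlier proof known to us is that of \cite{BRZ}, whose lemmas we number as in the arXiv version. It uses Akin's isomorphism theorem \cite{Akin}, the topological extension theorem of \cite{KR}, and four infinite constructions (Lemmas 2.4, 2.5, 2.10 and 2.11 there). We need neither of the two theorems, and two short recursions replace the four constructions. The main savings are these.
\begin{itemize}
\item In \cite[Lemma 2.5]{BRZ} one embedding must handle a whole null set, which takes an induction with nine conditions. For an ideal, two embeddings that share the null set are as good as one. When they are built in turn, each step has to deal only with a single clopen set of small measure. We borrow this alternation from Bartoszy\'nski's proof that a null set is a union of two small sets (\cite{Ba}; see also \cite[\S2.5]{BJ}).
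\item We work directly in a Polish space that parametrizes the analytic set. The tree construction of a $G_\delta$-subset \cite[Lemma 2.11]{BRZ} is then unnecessary, and we do not substitute Solecki's covering theorem \cite{So} for it.
\item Ideals not contained in $\M$ need no construction of their own. Such an ideal contains a comeager set, and outside that set every null set is meager. This removes the approximation and back-and-forth arguments in the group $\HH_\mu(X)$ \cite[Lemmas 2.8--2.10]{BRZ}.
\end{itemize}
The lemmas just cited are bypassed, not reproved. From \cite{BRZ} we keep the division into cases and the strategy of first embedding a nowhere dense set and then extending the embedding. Smaller borrowings are noted where they occur.

\section{Homogeneity and covering properties of good Cantor measure spaces}\label{s2}

From now on $(X,\mu)$ is a good Cantor measure space with a fixed compatible metric. An embedding $e$ of a compact set $D\subset X$ into $X$ is {\em measure-preserving} if $\mu(e(B))=\mu(B)$ for all Borel sets $B\subset D$.

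A {\em clopen partition} of a compact set $F\subset X$ is a finite partition into non-empty sets clopen in $F$. Since $\mu$ vanishes on points, each point has clopen neighborhoods of arbitrarily small diameter and measure. By compactness, $F$ has clopen partitions into sets of arbitrarily small diameter and measure.

Both of our recursions use the same kind of finite approximation. A {\em matching} on a non-empty clopen set $D\subset X$ is a finite list of pairs $(U_i,F_i)$ in which the sets $U_i$ form a clopen partition of $D$, the sets $F_i\subset X$ are compact and pairwise disjoint, and $\mu(U_i)\le\mu(F_i)$. In particular, $F_i\ne\emptyset$. The matching is {\em $\e$-fine} if, for all $i$,
$$\diam U_i<\e,\qquad \diam F_i<\e,\qquad \mu(F_i)\le(1+\e)\mu(U_i).$$
A list $q$ of pairs of sets {\em refines} a list $p$ if for each $(U',F')\in q$ there is $(U,F)\in p$ with $U'\subset U$ and $F'\subset F$.

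\begin{lemma}\label{limit}
Let $p_0,p_1,\dots$ be matchings on $D$, each refining the preceding one, such that $p_n$ is $\e_n$-fine and $\e_n\to0$. Then there is a measure-preserving embedding $e:D\to X$ with $e(U)\subset F$ for every pair $(U,F)$ of every $p_n$.
\end{lemma}

\begin{proof}
For $x\in D$ let $(U_n(x),F_n(x))$ be the pair of $p_n$ with $x\in U_n(x)$. The compact sets $F_n(x)$ decrease to a single point $e(x)$. We have $e(U)\subset F$ for all pairs, so $e$ is continuous. If $x\ne y$, then for large $n$ we have $U_n(x)\ne U_n(y)$ and hence $F_n(x)\cap F_n(y)=\emptyset$. So $e$ is an embedding.

Let $C\subset D$ be clopen and put $C_n=\bigcup_{x\in C}F_n(x)$. These compact sets decrease, contain $e(C)$, and lie within distance $\e_n$ of it. Hence $\mu(C_n)\to\mu(e(C))$. For large $n$ we have $C=\bigcup_{x\in C}U_n(x)$, and then $\mu(C)\le\mu(C_n)\le(1+\e_n)\mu(C)$. Thus the Borel measures $\mu$ and $B\mapsto\mu(e(B))$ on $D$ agree on clopen sets, so they are equal.
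\end{proof}

The next lemma, a variant of \cite[Lemma 2.2]{BRZ}, is our only use of the Subset Condition.

\begin{lemma}\label{split}
Let $U,V$ be clopen sets of equal positive measure, and let $U_1,\dots,U_k$ be a clopen partition of $U$. If $L_1,\dots,L_k\subset V$ are pairwise disjoint compact sets with $\mu(L_i)<\mu(U_i)$, then $V$ has a clopen partition $V_1,\dots,V_k$ with $L_i\subset V_i$ and $\mu(V_i)=\mu(U_i)$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint clopen sets $W_i$ with $L_i\subset W_i\subset V$ and $\mu(W_i)<\mu(U_i)$. The Subset Condition lets us remove from $U_i$ a clopen set of measure $\mu(W_i)$, so $a_i=\mu(U_i)-\mu(W_i)>0$ is the measure of a clopen set. The numbers $a_i$ add up to the measure of $V\setminus\bigcup_iW_i$. Hence $k-1$ more applications of the Subset Condition cut this set into clopen sets $W_i'$ of measure $a_i$. Put $V_i=W_i\cup W_i'$.
\end{proof}

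It gives a direct proof of the extension property \cite[Lemma 2.4]{BRZ}. For closed null sets and particular measures, a related argument in the language of Fra\"\i ss\'e limits is due to Bielas, Kubi\'s and Walczy\'nska \cite{BKW}.

\begin{lemma}\label{extend}
If $K,L\subset X$ are closed and nowhere dense, then every measure-preserving homeomorphism $g:K\to L$ is the restriction of an automorphism. In particular, $\HH_\mu(X)$ acts transitively on $X$.
\end{lemma}

\begin{proof}
Call a matching on $X$ {\em exact} if its second coordinates also form a clopen partition of $X$, and each of its pairs $(U,V)$ satisfies $\mu(U)=\mu(V)$ and $g(K\cap U)=L\cap V$. The single pair $(X,X)$ is an exact matching.

Let $(U,V)$ be a pair of an exact matching, and let $U_1,\dots,U_k$ be any clopen partition of $U$. The set $L_i=g(K\cap U_i)$ has measure $\mu(K\cap U_i)<\mu(U_i)$, because $U_i\setminus K$ is open and non-empty. Take $V_1,\dots,V_k$ from Lemma~\ref{split}. Since the sets $L_i$ cover $L\cap V$, we have $L\cap V_i=L_i$. So replacing $(U,V)$ by the pairs $(U_i,V_i)$ preserves exactness.

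In this way we can make all first coordinates small, and then, arguing with $g^{-1}$, all second coordinates. Hence there is a refining sequence of exact matchings whose $n$th term is $2^{-n}$-fine. Let $h:X\to X$ be the embedding given by Lemma~\ref{limit}. Its image is closed and has full measure, so $h$ is an automorphism. If $(U,V)$ is one of the pairs and $x\in K\cap U$, then both $h(x)$ and $g(x)$ lie in $V$. Therefore $h|K=g$. For transitivity, let $K$ and $L$ be singletons.
\end{proof}

The second recursion needs a greedy subdivision, comparable to one step in the proof of \cite[Lemma 2.5]{BRZ}.

\begin{lemma}\label{pack}
Let $U\subset X$ be clopen and non-empty, $F\subset X$ compact, and $\mu(U)<\mu(F)$. For each $\e>0$ there is an $\e$-fine matching $(U_i,F_i)_{i\le k}$ on $U$ such that each $F_i$ is a relatively clopen subset of $F$ and $\mu(U_i)<\mu(F_i)$.
\end{lemma}

\begin{proof}
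Decreasing $\e$, assume that $s=\mu(F)-(1+\e)\mu(U)>0$. Take a clopen partition $C_1,\dots,C_m$ of $F$ into sets of diameter $<\e$. Then take a clopen partition $U_1,\dots,U_k$ of $U$ into sets of diameter $<\e$ and measure $<s/m$.

Suppose that $F_1,\dots,F_{i-1}$ have been chosen. Their total measure is at most $(1+\e)\mu(U)=\mu(F)-s$. So for some $j$ the set $C_j\setminus\bigcup_{l<i}F_l$ has measure at least $s/m>\mu(U_i)$. Cut this set into relatively clopen pieces of measure $<\e\mu(U_i)$, and collect pieces until their total measure first exceeds $\mu(U_i)$. Let $F_i$ be their union.
\end{proof}

We come to the main step.

\begin{lemma}\label{two}
For each analytic set $A\subset X$ with $A\notin\E$ there is $c>0$ with the following property. If $D$ is a non-empty clopen set with $\mu(D)<c$ and $N\subset D$ is null, then there are measure-preserving embeddings $e_0,e_1:D\to\bar A$ such that
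$$N\subset e_0^{-1}(A)\cup e_1^{-1}(A).$$
\end{lemma}

\begin{proof}
We start with a standard reduction, also used in \cite[Lemma 2.11]{BRZ}. Let $f$ map a Polish space $Q$ continuously onto $A$, and let $Q_0$ be the union of all open sets whose images belong to $\E$. Countably many of these sets cover $Q_0$, so $f(Q_0)\in\E$. Therefore the closed set $P=Q\setminus Q_0$ is non-empty, and no non-empty relatively open subset of $P$ has its image in $\E$. Fix a complete compatible metric on $P$. For $O$ open in $P$ put $F_O=\overline{f(O)}$. Then:
\begin{itemize}
\item[(a)] $\mu(F_O)>0$ whenever $O\ne\emptyset$;
\item[(b)] each set $R$ clopen in $F_O$ equals $F_{O'}$ for an open set $O'\subset O$, namely for $O'=O\cap f^{-1}(R)$.
\end{itemize}

Put $c=\mu(F_P)$, and let $D$ and $N$ be given. A {\em plan} is a finite list of pairs $(U,O)$, with $O$ open in $P$, such that the pairs $(U,F_O)$ form a matching on $D$ with strict inequalities $\mu(U)<\mu(F_O)$. The plan is {\em $\e$-fine} if this matching is. The single pair $(D,P)$ is a plan. Fineness does not control the diameters of the sets $O$ themselves, but we can control them over any clopen set of small enough measure.

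\begin{claim}
For each plan $p$ and each $\e>0$ there is $\delta(p,\e)>0$ with this property: if $W\subset X$ is clopen and $\mu(W)<\delta(p,\e)$, then $p$ is refined by an $\e$-fine plan in which $\diam O<\e$ for every pair $(U,O)$ with $U\cap W\ne\emptyset$.
\end{claim}

To see this, for each $(U,O)\in p$ choose a non-empty set $R$, clopen in $F_O$, with $\mu(R)<\mu(F_O)-\mu(U)$. By (b) there are non-empty open sets $O',O''\subset O$ with $F_{O'}=F_O\setminus R$ and $F_{O''}\subset R$. Shrink $O''$ so that $\diam O''<\e$. Let $\delta(p,\e)$ be the least of the finitely many numbers $\mu(F_{O''})$; it is positive by (a).

Given $W$, replace each pair $(U,O)$ by $(U\setminus W,O')$ and $(U\cap W,O'')$, omitting pairs with empty first coordinate. The result is a plan, since $F_{O'}$ and $F_{O''}$ are disjoint subsets of $F_O$ with $\mu(F_{O'})>\mu(U)$ and $\mu(F_{O''})>\mu(W)$. Now subdivide each of its pairs, using Lemma~\ref{pack} and (b), to obtain an $\e$-fine plan. A pair whose first coordinate meets $W$ has its second coordinate inside some $O''$. This proves the Claim.

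\smallskip
Since $N$ is null, there are clopen sets $W_j$, $j\in\w$, such that $\sum_j\mu(W_j)<\infty$ and each point of $N$ lies in $W_j$ for infinitely many $j$. Indeed, for each $m$ take an open set of measure $<2^{-m}$ containing $N$, write it as a disjoint union of clopen sets, and list all the sets obtained.

We define plans $p_n$ and integers $j_0<j_1<\cdots$. Let $p_0$ and $p_1$ both consist of the pair $(D,P)$. As soon as $p_n$ is known, choose $j_n$ so large that
$$\sum_{j\ge j_n}\mu(W_j)<\delta(p_n,2^{-n}).$$
As soon as $j_n$ and $j_{n+1}$ are known, let $p_{n+2}$ be the refinement of $p_n$ that the Claim provides for $\e=2^{-n}$ and the clopen set
$$B_n=\bigcup_{j_n\le j<j_{n+1}}W_j.$$
Thus the choices are made in the order $j_0,j_1,p_2,j_2,p_3,j_3,\dots$. For $r\in\{0,1\}$, apply Lemma~\ref{limit} to the matchings of the plans $p_{r+2},p_{r+4},\dots$. We get a measure-preserving embedding $e_r:D\to F_P\subset\bar A$ with $e_r(U)\subset F_O$ for all pairs $(U,O)$ of these plans.

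Let $x\in N$. Then $x\in B_n$ for infinitely many $n$, and so for infinitely many $n$ of one parity $r$. For each $n$ of parity $r$ let $(U_n,O_n)$ be the pair of $p_{n+2}$ with $x\in U_n$. The non-empty sets $O_n$ decrease, and $\diam O_n<2^{-n}$ whenever $x\in B_n$. By completeness their closures in $P$ have a common point $z$. Both $f(z)$ and $e_r(x)$ lie in every $F_{O_n}$, and $\diam F_{O_n}<2^{-n}$. Hence $e_r(x)=f(z)\in A$.
\end{proof}

Lemmas~\ref{extend} and \ref{two} combine into a covering property.

\begin{lemma}\label{cover}
Let $A\subset X$ be analytic with $A\notin\E$, let $K\subset X$ be closed and nowhere dense, and let $N\subset K$ be null. Then there are $h_1,\dots,h_n\in\HH_\mu(X)$ with $K\subset\bigcup_ih_i(\bar A)$ and $N\subset\bigcup_ih_i(A)$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{two}. Since $X$ has a clopen partition into sets of measure $<c$, we may assume that $K$ lies in one such set $D$. Let $e_0,e_1$ be the embeddings given for $D$ and $N$. The compact set $e_r(K)$ is nowhere dense in $e_r(D)$, hence in $X$. So by Lemma~\ref{extend} the map $e_r|K$ extends to an automorphism $g_r$. Then $K\subset g_0^{-1}(\bar A)$ and $N\subset g_0^{-1}(A)\cup g_1^{-1}(A)$.
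\end{proof}

\section{Minimality properties of the standard invariant $\sigma$-ideals}\label{s3}

In the rest of the paper $\I$ is an invariant $\sigma$-ideal with analytic base on $(X,\mu)$. The first lemma is proved as in \cite{BRZ}.

\begin{lemma}\label{l:low}
If $\I\ne\{\emptyset\}$, then $[X]^{\le\w}\subset\I$. If $\I\not\subset[X]^{\le\w}$, then $\E\subset\I$.
\end{lemma}

\begin{proof}
In the first case $\I$ contains a singleton, and by transitivity it contains all singletons.

In the second case $\I$ contains an uncountable analytic set, and hence a Cantor set. This splits into uncountably many disjoint Cantor sets, so one of them, say $C$, is null. Let $g:X\to C$ be a homeomorphism. For any closed null set $E$, the map $g|E$ is a homeomorphism between closed null sets. By Lemma~\ref{extend} it extends to an automorphism $h$, and $E\subset h^{-1}(C)\in\I$.
\end{proof}

\begin{lemma}\label{l:mid}
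If $\I\not\subset\E$, then $\M\cap\N\subset\I$. If $\I\not\subset\N$, then $\M\subset\I$.
\end{lemma}

\begin{proof}
In the first case apply Lemma~\ref{cover} to an analytic set $A\in\I\setminus\E$. It shows that $\I$ contains all nowhere dense null sets, and these generate $\M\cap\N$.

In the second case $\I$ contains an analytic set of positive measure, and by regularity a compact set $A$ of positive measure. Since $A=\bar A\notin\E$, Lemma~\ref{cover} shows that $\I$ contains all closed nowhere dense sets.
\end{proof}

\begin{lemma}\label{l:top}
If $\I\not\subset\M$, then $\I$ contains a comeager set, and $\N\subset\I$.
\end{lemma}

\begin{proof}
We obtain the comeager set as in \cite[Lemma 3.4]{BRZ}. A non-meager analytic set $A\in\I$ is comeager in some non-empty open set $U$. By transitivity and compactness, $X=h_1(U)\cup\dots\cup h_n(U)$ for some automorphisms $h_i$. Then $G=\bigcup_ih_i(A)$ is comeager and belongs to $\I$.

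Since $\E\subset\M$, we have $\I\not\subset\E$, and Lemma~\ref{l:mid} gives $\M\cap\N\subset\I$. For any null set $N$ the set $N\setminus G$ is meager and null. Hence $N\subset G\cup(N\setminus G)\in\I$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

If $\I\subset\M\cap\N$, consider the first term of the chain \eqref{chain} that contains $\I$. By Lemmas~\ref{l:low} and \ref{l:mid}, this term is also contained in $\I$, so it equals $\I$.

If $\I\subset\M$ but $\I\not\subset\N$, then $\I=\M$ by Lemma~\ref{l:mid}.

If $\I\subset\N$ but $\I\not\subset\M$, then $\I=\N$ by Lemma~\ref{l:top}.

In the remaining case $\I$ contains a comeager set by Lemma~\ref{l:top}, and the complement of that set by Lemma~\ref{l:mid}. Thus $X\in\I$ and $\I=[X]^{\le\mathfrak c}$. \qed

\end{document}
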